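\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{exa}[equation]{Example}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\A{{\mathbb A}}
\def\I{{\mathbb I}}
\def\Cor{{\rm Cor}}
\def\Br{{\rm Br}}

\begin{document}

\title{Integral Points for Families of Multi-norm Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{\it Abstract}

We study the multi-norm equation $\prod_i N_{E_i/\Q}(x_i)=P(t)$, where $P$ is a product of any number of linear and quadratic polynomials, or of binary forms of degree at most three. Assume that few primes lack a factor of degree one in all the $E_i$, and that the Hasse principle and weak approximation hold for the multi-norm over the root fields of $P$. We prove unconditionally that a single explicit finite subgroup of the Brauer group governs strong approximation, and hence the integral points on all integral models at once.

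\bigskip

{\it MSC classification} : 11D57, 11G35, 11N32, 11N36, 11R37, 14F22, 14G12

\bigskip

{\it Keywords} : integral point, multi-norm torus, strong approximation, Brauer-Manin obstruction, sieve.

\section*{Introduction}

Harari \cite{Ha} proved that the integral points on a torsor under a torus are governed by the Brauer-Manin obstruction. For a multi-norm equation with constant right hand side, Wei and Xu \cite{WX} found an explicit finite group of Brauer classes which decides solubility. Their group changes with the integral model, and they showed that it has to. The next question is to let the right hand side move and to ask when a polynomial takes a value which is an integral norm.

For rational points, Browning and Matthiesen \cite{BM} and Harpaz and Wittenberg \cite{HW} allow any number of rational roots, and Achenjang and Woo \cite{AW} treat linear forms together with one quadratic form. For integral points, Derenthal and Wei \cite{DW} handle products of linear polynomials in several variables. In one variable, the results known to us assume Schinzel's hypothesis \cite{Gu, Mi}, or hold for almost all polynomials \cite{BST}, or concern small degrees. Hooley's theorem \cite{Ho73} on sums of two squares involves three linear polynomials, and Walsh's recent work \cite{Wa} on the related divisor correlations involves two.

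In this paper we treat every separable polynomial of degree $d$ whose irreducible factors are linear or quadratic, and every separable binary form whose factors have degree at most three. No unproved hypothesis is used. We require that the primes with no factor of degree one in any of the fields lie in residue classes of total density at most $c/(d\log 2d)$, with $c$ absolute, and that the torus be regular over the root fields in the sense defined below. Then one finite group, independent of the model, controls strong approximation (Theorem \ref{main}). The requirements are met by $O(\log 2d)$ suitably independent quadratic fields, and by the single field $\Q(2^{1/q})$ for every large prime $q$. We do not prove the expected statement for arbitrary fields and arbitrary polynomials. In particular the method says nothing about a single quadratic field.

The closest earlier work is that of Irving \cite{Ir}, who used a sieve of small dimension to find rational points for one irreducible cubic and radical fields; see also Da Silva \cite{DS} for one binary quadratic form. Our analytic tools are classical: the switching of divisors due to Iwaniec \cite{Iw72} and Chen, Daniel's treatment of binary forms \cite{Da}, and Hooley's work on quadratic congruences \cite{Ho63, Ho67}. The number of factors can be arbitrary because only the small primes are sifted from all factors simultaneously. The large primes are removed from one factor at a time.

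Section 1 constructs the finite group. Section 2 shows that it accounts for the class groups of the fibres, and so reduces the problem to finding values of the polynomial without exceptional prime factors. Section 3 contains the estimate needed for quadratic factors. In Section 4 we find the required values and prove the main theorem. Section 5 gives examples.

We fix the following notation. Let $E=E_1\times\dots\times E_n$ be a product of number fields, $N=N_{E/\Q}$ its norm, and $T=\ker N$ the multi-norm torus. The ideles of an \'etale algebra $A$ are denoted by $\I_A$, and $\mathfrak o_{E,p}=\mathfrak o_E\otimes\Z_p$. A prime $p$ is \emph{exceptional} if no $E_i$ has a prime of residue degree one above $p$. We call $T$ \emph{regular} over a number field $F$ if $T(F)$ is dense in $\prod_vT(F_v)$ and every element of $F^\times$ which is everywhere locally a norm from $E\otimes F$ is a global norm. A \emph{Chebotarev set} consists of the primes whose Frobenius lies in a given union of conjugacy classes in a finite Galois extension of $\Q$.

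Let $s\in\{1,2\}$ and let $t$ stand for $s$ variables. Let $P\in\Q[t]$ be squarefree of degree $d\geq1$, and homogeneous if $s=2$. Write
$$P(t)=a\prod_{j=1}^kN_{F_j/\Q}(L_j(t)),$$
where $a\in\Q^\times$, the $F_j$ are the root fields of the irreducible factors, and $L_j$ is linear over $F_j$. Let $X$ be the smooth variety
$$N(x)=P(t),\qquad\text{with $t\neq0$ if $s=2$},$$
and let $U\subseteq X$ be defined by $P(t)\ne0$. A point of $\Z^2$ or $\Z_p^2$ is \emph{primitive} if its coordinates are coprime. For $s=1$ every integer is called primitive.

A real point of $X$ is \emph{unbounded} if $t$ is unbounded on its connected component in $X(\R)$. This is automatic if $s=2$ or if some $E_i$ has a real place. Some such condition is needed, since a bounded component lies over finitely many integers $t$.

\section{Construction of the Finite Group}

We identify $H^1(A,\Q/\Z)$ with the group of characters of finite order of $\I_A/A^\times$. Restriction then becomes composition with the norm.

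\begin{definition}
Let $\mathcal K$ be the group of tuples $(\psi,\phi_1,\dots,\phi_k)$, with $\psi\in H^1(E,\Q/\Z)$ and $\phi_j\in H^1(F_j,\Q/\Z)$, such that $\psi$ and $\phi_j$ have the same restriction to $E\otimes F_j$ for each $j$. Put
$$b(\psi,\phi)=\Cor_{E/\Q}(x,\psi)-\sum_{j=1}^k\Cor_{F_j/\Q}(L_j(t),\phi_j)\in\Br(U).$$
Let $\mathfrak s$ be the group of these classes modulo $\Br(\Q)$.
\end{definition}

\begin{lem}\label{finite}
$\mathfrak s$ is a finite subgroup of $\Br(X)/\Br(\Q)$.
\end{lem}

\begin{proof}
Over $\bar\Q$ the equation of $X$ reads $\prod_\sigma x_\sigma=a\prod_\tau L_\tau$. The components of $X\setminus U$ are given by $x_\sigma=L_\tau=0$. At the generic point of such a component $x_\sigma$ and $L_\tau$ vanish to order one, and the other factors are units. Over $\Q$ the components therefore correspond to the field factors $K$ of the algebras $E\otimes F_j$. Residues commute with corestriction, so the residue of $b(\psi,\phi)$ along the component attached to $K$ is $\psi|_K-\phi_j|_K=0$. By purity $b(\psi,\phi)\in\Br(X)$.

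Let $\Omega/\Q$ be a finite Galois extension splitting $E$ and all the $F_j$. Any two homomorphisms $E\to\Omega$ and $F_j\to\Omega$ factor through $E\otimes F_j$. Hence all the pull-backs of $\psi,\phi_1,\dots,\phi_k$ to $\Omega$ coincide, and we get a map
$$\mathcal K\longrightarrow H^1(\Omega,\Q/\Z)^{{\rm Gal}(\Omega/\Q)}.$$
By the Hochschild-Serre sequence its kernel is finite, and the image of $H^1(\Q,\Q/\Z)$ has finite index in its target. So the diagonal image of $H^1(\Q,\Q/\Z)$ has finite index in $\mathcal K$. A diagonal element $\chi$ gives the constant class $(a,\chi)$.
\end{proof}

Suppose that $t\in\Q^s$ and that $y\in\I_E$ satisfies $N(y)=P(t)$. By the reciprocity law,
\begin{equation}\label{pairing}
\sum_v{\rm inv}_v\,b(\psi,\phi)(y_v,t)=\psi(y)-\sum_j\phi_j(L_j(t))=\psi(y).
\end{equation}

\section{The Brauer-Manin Obstruction on the Fibres}

The following lemma produces elements of $\mathcal K$.

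\begin{lem}\label{extend}
Suppose that $T$ is regular over $F$. Let $\psi\in H^1(E,\Q/\Z)$ be trivial on $T(\Q_p)$ for all but finitely many of the primes $p$ which have a factor of degree one in $F$. Then some $\phi\in H^1(F,\Q/\Z)$ has the same restriction to $E\otimes F$ as $\psi$.
\end{lem}

\begin{proof}
Let $\psi'$ be the restriction of $\psi$ to $E\otimes F$. Let $v$ be a prime of $F$ at which $E\otimes F$ and $\psi'$ are unramified, and let $f_w$ be the residue degrees of the primes $w$ above it. Then $\psi'$ is trivial on $T(F_v)$ if and only if $\sum n_w\psi'(w)=0$ whenever $\sum n_wf_w=0$. This depends only on the Frobenius class of $v$ in a fixed finite Galois extension of $F$. It holds for almost all $v$ of degree one, and every class contains infinitely many of these. Hence it holds for almost all $v$.

Since $\psi'$ is also trivial on $T(F)$, weak approximation shows that it is trivial on $T(\A_F)$. Define $\phi$ on $F^\times N(\I_{E\otimes F})$ by $\phi(\alpha N(y))=\psi'(y)$. This is well defined: if $N(y)\in F^\times$, then $N(y)=N(x)$ for a global $x$, and $y/x\in T(\A_F)$. The norm is an open map and $F^\times N(\I_{E\otimes F})$ has finite index in $\I_F$. So $\phi$ extends to a character of finite order of $\I_F/F^\times$.
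\end{proof}

We can now remove the class groups from the problem.

\begin{prop}\label{lift}
Let $(x_v,t_v)\in X(\A_\Q)$ have unbounded real component, with $t_p\in\Z_p^s$ primitive for all $p$. Let $\mathcal N$ be a neighbourhood of its finite part. Assume one of the following.

(1) $T$ is regular over every $F_j$, and $(x_v,t_v)$ is orthogonal to $\mathfrak s$.

(2) $T$ is regular over $\Q$, and $P$ has a linear factor.

Then there are a finite set of primes $S$, non-empty open sets $W_p\subseteq\Z_p^s$ of primitive points for $p\in S$, and a closed cube $\mathcal R\subset\R^s$ on which the leading form of $P$ does not vanish, with the following property. Let $B$ be large and let $t\in B\mathcal R\cap\Z^s$ be primitive and lie in every $W_p$. If no exceptional prime outside $S$ divides $P(t)$, then $(x,t)\in X(\Q)\cap\mathcal N$ for some $x$. The set $S$ may be taken to contain any given finite set.
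\end{prop}

\begin{proof}
Fix finitely many representatives of $\mathfrak s$. Let ${\bf X}(\Z_p)$ be the set of points with $x\in\mathfrak o_{E,p}$ and $t\in\Z_p^s$ primitive. Choose a finite set $S_0$ so large that
$$\mathcal N\supseteq\prod_{p\in S_0}\mathcal N_p\times\prod_{p\notin S_0}{\bf X}(\Z_p)\ni(x_p,t_p)_p$$
with $\mathcal N_p$ open. We also require that, for $p\notin S_0$, the representatives vanish on ${\bf X}(\Z_p)$, the algebra $E$ is unramified at $p$, and $P$ has squarefree reduction of degree $d$.

Shrink $\mathcal N_p$ so that the representatives are constant on it, and move $(x_p,t_p)$ within $\mathcal N_p$ into $U(\Q_p)$. By the implicit function theorem there are, for $p\in S_0$, a neighbourhood $W_p$ of $t_p$ and an open subgroup $\Xi_p\subseteq\mathfrak o_{E,p}^\times$ such that each $t\in W_p$ admits a $y_p$ with
\begin{equation}\label{near}
(y_pu,t)\in\mathcal N_p\quad\text{for all } u\in\Xi_p\cap T(\Q_p).
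\end{equation}
Since the real point is unbounded, we can choose $\mathcal R$ so that for large $B$ every $t\in B\mathcal R$ lies under a point $(y_\infty,t)$ of the same component of $X(\R)$. Put
$$\Xi=((E\otimes\R)^\times)^0\times\prod_{p\in S_0}\Xi_p\times\prod_{p\notin S_0}\mathfrak o_{E,p}^\times,\qquad C=\I_E/E^\times\Xi .$$
The group $C$ is finite.

Let $\mathcal Q$ be the set of $p\notin S_0$ for which $P$ has a primitive zero modulo $p$. Let $H\subseteq C$ be generated by the images of the $T(\Q_p)$ with $p\in\mathcal Q$. Choose a finite set $S_1\subset\mathcal Q$ and a finite set $\mathcal T\subset\prod_{p\in S_1}T(\Q_p)$ which maps onto $H$. Take $e\geq1$ such that $p^e\tau_p\in\mathfrak o_{E,p}$ for all $\tau\in\mathcal T$ and $p\in S_1$. For $p\in S_1$ let $W_p$ be the set of primitive $t$ with ${\rm ord}_pP(t)=e[E:\Q]$. It is non-empty by Hensel's lemma. Put $S=S_0\cup S_1$.

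Let $t$ be as in the statement. We construct $y\in\I_E$ with $N(y)=P(t)$, using that units are norms of units at the unramified primes. At $S_0$ and at infinity take the components found above. For $p\in S_1$ take $y_p\in p^e\mathfrak o_{E,p}^\times$. For $p\notin S$ not dividing $P(t)$ take a unit. Any other $p$ is not exceptional, so $E\otimes\Q_p$ has a factor $\Q_p$, and we take $y_p=(P(t),1,\dots,1)$. The adelic points $(y,t)$ and $(x_v,t_v)$ have the same pairing with $\mathfrak s$.

We claim that the class of $y$ lies in $H$. Let $\psi$ be a character of $C$ which is trivial on $H$. In case (1), Lemma \ref{extend} completes $\psi$ to an element of $\mathcal K$, and (\ref{pairing}) gives $\psi(y)=0$. In case (2), the same lemma with $F=\Q$ gives $\psi=\phi\circ N$, so $\psi(y)=\phi(P(t))=0$. This proves the claim.

Multiplying $y$ by an element of $\mathcal T$, we may assume that $y=xu$ with $x\in E^\times$ and $u\in\Xi$. This changes neither $N(y)$ nor the components at $S_0$, and $y$ stays integral outside $S_0$. Now $N(u)=P(t)/N(x)$ is a positive rational number which is a unit at every prime. Hence $N(u)=1$ and $(x,t)\in X(\Q)$. By (\ref{near}) this point lies in $\mathcal N$.
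\end{proof}

\section{Roots of Quadratic Congruences}

In this section $G(t)=\alpha t^2+\beta t+\gamma\in\Z[t]$ is irreducible over $\Q$, and $e(x)=e^{2\pi ix}$. We need Hooley's estimate \cite{Ho63} with congruence conditions added, and we give his argument in that form.

\begin{lem}\label{hooley}
There is an absolute constant $A$ such that, for $h\neq0$, $q\geq1$ and all integers $m_0,\nu_0$,
$$\sum_{\substack{1\le m\leq K\\ m\equiv m_0\,(q)}}\ \sum_{\substack{\nu\bmod mq\\ \nu\equiv\nu_0\,(q),\ m|G(\nu)}}e\Big(\frac{h\nu}{mq}\Big)\ll_G(|h|q)^AK^{4/5}.$$
\end{lem}

\begin{proof}
Put $q_1=2|\alpha|q$ and $D=\beta^2-4\alpha\gamma$. Attach to $(m,\nu)$ the binary quadratic form
$$[m,l,m']=[m,\ 2\alpha\nu+\beta,\ \alpha G(\nu)/m]$$
of discriminant $D$. The forms which arise are those with $0<m\le K$ and
$$m\equiv m_0\ (q),\qquad l\equiv2\alpha\nu_0+\beta\ (q_1),\qquad\alpha\mid m'.$$
These are congruences modulo $q_1$. Twice our sum is the sum of $e(h(l-\beta)/2\alpha qm)$ over these forms, with $l$ taken modulo $2q_1m$.

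Each form is $f(ax+by,cx+dy)$, where $f$ is one of finitely many class representatives and $ad-bc=1$. (In this proof $a,b,c,d$ denote matrix entries.) The matrix is unique modulo the proper automorphs of $f$. As $D$ is not a square, we may normalize $(a,c)$ to lie in a finite union of sectors on which $m=f(a,c)\asymp a^2+c^2$. The column $(b,d)$ is taken modulo $q_1(a,c)$. At the cost of a factor $q_1^4$, fix the class $(a_0,b_0,c_0,d_0)$ of the matrix modulo $q_1$.

Consider the terms with $|a|\leq|c|$. The others are treated in the same way with the two rows exchanged. Since $b=(ad-1)/c$,
$$l=bf_x(a,c)+df_y(a,c)=2md/c+O(1).$$
So the summand is $e(\pm2hd/r)+O(|h|/m)$ with $r=q_1|c|$, and the errors total $O(|h|q_1\log2K)$. For fixed $c\ll K^{1/2}$, the entry $a$ runs over $O(1)$ intervals in $[-|c|,|c|]$ and $d$ runs modulo $r$, subject to
$$a\equiv a_0\ (q_1),\qquad d\equiv d_0\ (q_1),\qquad ad\equiv1+b_0c\ (r).$$
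Complete the sum over $a$ and detect the first two congruences by additive characters. Up to a factor $O(\log2r)$ we are left with sums
$$\sum_{ad\equiv1+b_0c\,(r)}e\big((xa+yd)/r\big),\qquad y\equiv\pm2h\ (c).$$
Write $r=r_1r_2$, where $r_2$ is the largest divisor of $r$ prime to $c$. Then $r_2\leq q_1$, the number $1+b_0c$ is prime to $r_1$, and $\gcd(y,r)\leq2|h|q_1$. Use the trivial bound modulo $r_2$ and Weil's bound for Kloosterman sums modulo $r_1$. Each sum is $\ll(|h|q)^{O(1)}|c|^{1/2+o(1)}$. Summing over $c$ gives $(|h|q)^{O(1)}K^{3/4+o(1)}$.
\end{proof}

This allows us to count divisors of $G(t)$ which are somewhat larger than $t$.

\begin{lem}\label{pairs}
There is an absolute constant $0<\eta<1/100$ with the following property. Let $\omega$ be smooth with compact support, $B^{1/2}\leq K\leq B^{1+\eta}$, $q\leq B^\eta$ and $\Gamma\subseteq(\Z/q)^2$. Let $\mathcal D_m$ be the set of integers $t$ with $m\mid G(t)$ and $(t,m)\bmod q\in\Gamma$, and let $\mu(m)$ be its density. Then
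$$\sum_{K<m\leq2K}\ \sum_{t\in\mathcal D_m}\omega(t/B)=B\,\hat\omega(0)\sum_{K<m\leq2K}\mu(m)+O_{G,\omega}(B^{19/20}).$$
\end{lem}

\begin{proof}
Split $\mathcal D_m$ into classes $\nu$ modulo $mq$. By Poisson summation each class contributes
$$\frac B{mq}\sum_h\hat\omega\Big(\frac{hB}{mq}\Big)e\Big(\frac{h\nu}{mq}\Big).$$
The terms with $h=0$ give the main term, and those with $|h|>qB^{2\eta}$ are negligible. For the other $h$, the coefficient of the exponential has size and total variation $O(B/K)$ in $m$. By Lemma \ref{hooley} and partial summation they contribute $O(B^{1+O(\eta)}K^{-1/5})$, which suffices for small $\eta$.
\end{proof}

\section{Values without Exceptional Primes}

\begin{definition}\label{sparse}
Let $\mathcal P$ be a Chebotarev set of density $\kappa$, and let $c>0$ be a sufficiently small absolute constant, fixed in the proof below. We call $\mathcal P$ \emph{sparse for} $P$ if one of the following holds.

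(a) The irreducible factors of $P$ have degree at most $s+1$, the set $\mathcal P$ consists of the primes in a union of reduced residue classes, and $\kappa d\log2d\leq c$.

(b) The irreducible factors of $P$ have degree at most $s$, and $\kappa d\log2d\leq c$.

(c) $s=1$, $d\geq2$, all irreducible factors of $P$ are linear, and $\kappa d\leq1/2$.
\end{definition}

We recall two sieve results. Consider a finite set with non-negative weights, and for each prime $p$ a subset to be removed. Suppose that for squarefree $q$ the elements removed at every $p\mid q$ have weight $g(q)Y+r_q$, where $g$ is multiplicative and $0\leq g(p)<1$. Let $\mathcal S(z)$ be the weight of the elements removed at no $p<z$, and put $V(z)=\prod_{p<z}(1-g(p))$.

Assume first that
\begin{equation}\label{dim}
V(y)/V(y')\leq2(\log y'/\log y)^2\qquad(2\leq y<y').
\end{equation}
The fundamental lemma \cite[Theorem 6.9]{FI} gives an absolute constant $u\geq1$ such that
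\begin{equation}\label{FL}
\tfrac12YV(z)-\sum_{q\leq z^u}|r_q|\ \leq\ \mathcal S(z)\ \leq\ 2YV(z)+\sum_{q\leq z^u}|r_q|.
\end{equation}
Assume next that $V(y)/V(y')\leq(\log y'/\log y)^{1/2}(1+O(1/\log y))$. The half-dimensional sieve (\cite{Iw76}, \cite[Theorem 11.13]{FI}) gives, for fixed $1<v\leq2$ and an absolute $c_0>0$,
\begin{equation}\label{half}
\mathcal S(z)\geq\big(c_0\sqrt{v-1}-o(1)\big)YV(z)-\sum_{q\leq z^v}|r_q|.
\end{equation}

\begin{thm}\label{sieve}
Let $P=G_1\cdots G_k$ be squarefree, with $G_j\in\Z[t]$ irreducible, non-constant and of content one, and let $\mathcal P$ be sparse for $P$. Let $S$ be a finite set of primes containing all $p\leq d$, and let $W_p\subseteq\Z_p^s$ be non-empty open sets of primitive points for $p\in S$. Let $\mathcal R$ be a closed cube on which the leading form of $P$ does not vanish. Then for large $B$ there are
$$\gg B^s(\log B)^{-d\kappa}$$
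primitive points $t\in B\mathcal R\cap\Z^s$ which lie in every $W_p$ and for which $P(t)$ has no prime factor in $\mathcal P\setminus S$.
\end{thm}

\begin{proof}
We treat cases (a) and (b) first. Let $Q$ be a modulus defining $\mathcal P$ in case (a), and $Q=1$ otherwise.

\medskip
\noindent{\it Step 1. Preparations.} Enlarge $S$ to the set of all primes up to a large $w$. At the new primes let $W_p$ be the set of $t$ with $p\nmid P(t)$, which is non-empty since $p>d$. We may assume that $P$ has squarefree reduction of degree $d$ outside $S$.

Choose a modulus $M$ whose prime factors are the primes of $S$, divisible by $Q$ and by the discriminants of the $F_j$. Choose a class modulo $M$ contained in all the $W_p$. For $M$ sufficiently divisible we can arrange that on this class the $S$-part $c_j$ of $G_j(t)$ is constant, and so is $G_j(t)/c_j$ modulo $Q$. Let $\mathcal A$ be the set of points of the class in $B\mathcal R$, and put $Y={\rm vol}(B\mathcal R)/M^s$. On $\mathcal A$ each $G_j$ has constant sign.

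From now on all primes lie outside $S$. Put $d_j=\deg G_j$ and $\sigma_j=\min(d_j,s)$. For $m$ prime to $M$ let $\rho_j(m)$ be the number of roots of $G_j$ in $\Z/m$ if $s=1$, and in $\mathbb P^1(\Z/m)$ if $s=2$. Then $\rho_j$ is multiplicative, $\rho_j(p^e)=\rho_j(p)\leq3$, and $\rho_j(p)$ has mean value one.

For a root $r$ let $\mathcal A_{m,r}$ consist of the $t\in\mathcal A$ congruent modulo $m$ to $r$ if $s=1$, and to a multiple of $r$ if $s=2$. For $q$ prime to $mM$, each class modulo $q$ contains $Y/mq^s+O(R_{m,r})$ points of $\mathcal A_{m,r}$, where
\begin{equation}\label{level}
\sum_{m\leq B^{\sigma_j-\theta}}\sum_rR_{m,r}\leq B^{s-\theta/2+o(1)}\qquad(0<\theta<1).
\end{equation}
Indeed, for $s=1$ we can take $R_{m,r}=1$. For $s=2$ we can take $R_{m,r}\ll_{\mathcal R}1+B/|\mathbf v|$, where $\mathbf v$ is a shortest non-zero vector of the lattice defined by $r$. This suffices if $d_j=1$. If $d_j\geq2$, then $|\mathbf v|\ll\sqrt m$ and $m$ divides $G_j(\mathbf v)\neq0$. So each $\mathbf v$ arises from $B^{o(1)}$ pairs $(m,r)$, and summing over $\mathbf v$ gives (\ref{level}).

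In every sieve below, the density removed at $p$ is at most
$$(d\cdot1_{\mathcal P}(p)+\rho_j(p))/p+O(p^{-2})$$
for some $j$. Since $d\kappa\leq1$, the Chebotarev form of Mertens' theorem shows that (\ref{dim}) holds once $w$ is large. We fix such a $w$ and let $B\to\infty$. \emph{In Steps 2 to 7, the constants implied by $\ll$ are absolute.} The error terms may depend on all the data.

With $\eta$ from Lemma \ref{pairs} and a parameter $0<\delta<\eta/(200u)$, put
$$z_1=B^{\eta/(100u)},\qquad z=B^{\delta/(100u)}.$$

\medskip
\noindent{\it Step 2. Small primes.} For $p\in\mathcal P$ let $\Omega_p\subset\mathbb F_p^s$ be the zero set of $P$. For $p\notin\mathcal P$ let $\Omega_p$ be empty if $s=1$ and $\{0\}$ if $s=2$. Put $g(p)=|\Omega_p|/p^s$ and $V=V(z)$. Let $\mathcal A^*$ be the set of primitive $t\in\mathcal A$ which avoid $\Omega_p$ for all $p<z$.

An imprimitive point of $\mathcal A$ which avoids these sets is divisible by a prime $p\ge z$, and there are $O(B^2/z)$ such points. So (\ref{FL}) gives
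\begin{equation}\label{lower}
|\mathcal A^*|\geq YV/3 .
\end{equation}
Moreover $V$ is at least a positive constant times $(\log B)^{-d\kappa}$.

We now fix $j$, drop it from the notation for $G_j$, $\rho_j$ and $\sigma_j$, and bound the number of $t\in\mathcal A^*$ for which $G(t)$ has a prime factor $\ell\in\mathcal P$.

\medskip
\noindent{\it Step 3. The range $z\leq\ell\leq B^{\sigma-\delta}$.} Apply (\ref{FL}) to each $\mathcal A_{\ell,r}$. By (\ref{level}) the remainders total at most $z^{3u}B^{s-\delta/2+o(1)}=o(YV)$. The number of $t$ in question is therefore
$$\ll YV\sum_{\ell}\frac{\rho(\ell)}\ell+o(YV)\ll\kappa\log(1/\delta)\,YV+o(YV).$$

\medskip
\noindent{\it Step 4. Large primes.} Suppose that $t$ was not counted in Step 3 and that $\ell>B^{\sigma-\delta}$. If $(s,d_j)=(1,2)$, suppose further that $\ell>B^{1+\eta}$. Write $|G(t)|=c_jm\ell$. Then $m\leq Z$, where
$$Z=B^{2\delta}\ \text{ if } d_j\leq s,\qquad Z=B^{\sigma-\eta/2}\ \text{ if } d_j=s+1 .$$
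In both cases $Z\leq B^{\sigma-\eta/2}\leq B^{\sigma-\delta}$, so $m$ has no prime factor in $\mathcal P$.

Fix $m$ and the root $r$ with $t\in\mathcal A_{m,r}$. From $\mathcal A_{m,r}$ remove $\Omega_p$ for $p\in\mathcal P$ with $p<z$. Remove also the zeros of $G$ modulo $p$ for $p\notin\mathcal P$ with $p<z_1$ and $p\nmid m$. The point $t$ survives. By (\ref{level}) the remainders total at most $z_1^{3u}B^{s-\eta/4+o(1)}=o(YV)$. So (\ref{FL}) bounds the number of such $t$ by
\begin{equation}\label{switch}
\ll YV\,\Pi\sum_{m}\frac{h(m)}m+o(YV),\qquad\Pi=\prod_{p<z_1,\ p\notin\mathcal P}\Big(1-\frac{\rho(p)}p\Big).
\end{equation}
Here $h(m)=\rho(m)\prod_{p|m}(1+4/p)$ if $m$ has no prime factor in $S\cup\mathcal P$, and $h(m)=0$ otherwise. The sum is over the possible values of $m$.

If $d_j\leq s$, then $Z<z_1$, and bounding the sum by an Euler product gives
\begin{equation}\label{low}
\Pi\sum_{m\leq Z}\frac{h(m)}m\ll\exp\Big(-\sum_{Z<p<z_1,\ p\notin\mathcal P}\frac{\rho(p)}p\Big)\ll\delta^{1-d_j\kappa}.
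\end{equation}

If $d_j=s+1$, we are in case (a). The class of $m\ell$ modulo $Q$ is fixed, so $m$ lies in one of $\kappa\varphi(Q)$ reduced classes. For a character $\chi$ modulo $Q$ put
$$D(\chi)=\sum_mh(m)\chi(m)m^{-1-1/\log B}.$$
Since $m\leq B^2$, the sum in (\ref{switch}) is $\ll\kappa\sum_\chi|D(\chi)|$. The Euler products give $\Pi\,D(1)\ll1$ and
$$|D(\chi)|\ll D(1)\exp\Big(-\sum_{p\notin\mathcal P}\rho(p)(1-{\rm Re}\,\chi(p))\,p^{-1-1/\log B}\Big).$$
The primes $p\notin\mathcal P$ with $\rho(p)>0$ form a Chebotarev set of density at least $1/3-\kappa>1/4$. Unless $\chi$ is trivial on almost all of them, $D(\chi)=o(D(1))$. The characters which are trivial on almost all of them form a group, and by the density bound its order is at most three. Hence (\ref{switch}) is $\ll\kappa YV+o(YV)$.

\medskip
\noindent{\it Step 5. The range $B^{1-\delta}<\ell\leq B^{1+\eta}$ for $(s,d_j)=(1,2)$.} Choose a smooth $\omega\geq1_{\mathcal R}$ with compact support such that $Y'=B\hat\omega(0)/M\leq2Y$. The prime $\ell$ lies in one of $\kappa\varphi(M)$ reduced classes $b$ modulo $M$, and in one of $O(\log B)$ intervals $(K,2K]$. Fix $b$ and $K$, and consider the pairs
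$$(t,m),\qquad K<m\leq2K,\quad m\equiv b\ (M),\quad m\mid G(t),$$
with $t$ in our class modulo $M$, weighted by $\omega(t/B)$. At a prime $p<z_1$ remove the pairs with $p\mid m$ and, if $p<z$, also those with $t\in\Omega_p$. The pairs $(t,\ell)$ which we have to count survive.

Put $g_0(p)=g(p)$ for $p<z$ and $g_0(p)=0$ otherwise. Let $q\leq z_1^u$ be a squarefree product of sifting primes. By Lemma \ref{pairs} with modulus $qM$ and the Chinese remainder theorem, the pairs removed at all $p\mid q$ have weight
\begin{equation}\label{main5}
Y'\sum_{\substack{K<m\leq2K\\ m\equiv b\,(M)}}\frac{f_q(m)}m+O(B^{19/20}),\qquad f_q(m)=\rho(m)\prod_{p|q,\ p\nmid m}g_0(p).
\end{equation}
Let $\chi_F$ be the character of the quadratic field $F_j$, viewed modulo $M$. For $\chi$ modulo $M$, and with $x_p=\chi(p)p^{-\xi}$, one has
$$\sum_m\frac{f_q(m)\chi(m)}{m^\xi}=\frac{L(\xi,\chi)L(\xi,\chi\chi_F)}{L(2\xi,\chi^2)}\prod_{p|q}\frac{g_0(p)(1-x_p)+\rho(p)x_p}{1+(\rho(p)-1)x_p}.$$
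Apart from $L(\xi,\chi)L(\xi,\chi\chi_F)$, this is a Dirichlet series whose terms at $\xi=3/5$ have absolute sum $O(q)$. There is a pole at $\xi=1$ only for $\chi=1$ and $\chi=\chi_F$, and these two characters give the same series. The hyperbola method therefore evaluates the sum in (\ref{main5}) as
$$\frac{1+\chi_F(b)}{\varphi(M)}\,\lambda\log2\ \prod_{p|q}g_1(p)+O(qK^{-2/5}),$$
where
$$1-g_1(p)=\frac{1-g_0(p)}{1+\rho(p)/(p-1)},\qquad\lambda=\frac{\varphi(M)}M\prod_{p\notin S}\Big(1-\frac1p\Big)\Big(1+\frac{\rho(p)}{p-1}\Big).$$
By Mertens' theorem $\lambda\prod_{p<z_1}(1-g_1(p))\ll V/\log z_1$. So by (\ref{FL}) the surviving pairs have weight
$$\ll\frac{YV}{\varphi(M)\log z_1}+O(B^{24/25}).$$
Summing over $b$ and $K$ gives $\ll\kappa YV+o(YV)$.

\medskip
\noindent{\it Step 6. Conclusion in cases (a) and (b).} Add the bounds of Steps 3, 4 and 5 over the $k\leq d$ factors. The number of $t\in\mathcal A^*$ for which $P(t)$ has a prime factor in $\mathcal P\setminus S$ is
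$$\ll d\big(\kappa\log(1/\delta)+\delta^{1/2}\big)YV+o(YV).$$
Take $\delta=c_1/d^2$ with a small absolute $c_1$, and then take $c$ small in terms of $c_1$. The bound is then less than $YV/6$, and the theorem follows from (\ref{lower}).

\medskip
\noindent{\it Step 7. Case (c).} Use the sets $\Omega_p$ of Step 2, and apply (\ref{half}) to $\mathcal A$ with $z_2=B^{1-\delta}$ and $v=1+\delta/2$. The remainders total at most $B^{1-\delta/2+o(1)}$. So $\gg\delta^{1/2}YV(z_2)$ points avoid $\Omega_p$ for all $p<z_2$.

Those among them for which $P(t)$ has a larger prime factor in $\mathcal P$ are counted by Step 4, with $z_1$ in place of $z$. As $\kappa\leq1/4$, it follows from (\ref{low}) that their number is
$$\ll d\,\delta^{3/4}YV(z_1)\ll d\,\delta^{3/4}YV(z_2).$$
It remains to take $\delta$ small in terms of $d$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Suppose that all but finitely many exceptional primes lie in a set which is sparse for $P$.

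(1) Suppose that $T$ is regular over every $F_j$. If a point of $X(\A_\Q)$ has unbounded real component and is orthogonal to the finite group $\mathfrak s$, then its finite part lies in the closure of $X(\Q)$.

(2) Suppose that $P$ has a linear factor and that $T$ is regular over $\Q$. Then the same conclusion holds without the orthogonality condition.

In both cases each neighbourhood of the finite part contains rational points with infinitely many different values of $t$.
\end{thm}

\begin{proof}
After multiplying $t$ by a positive rational number, we may assume that every $t_p$ is a primitive point of $\Z_p^s$. Write $P=a'G_1\cdots G_k$ with $G_j$ as in Theorem \ref{sieve}. Apply Proposition \ref{lift}, with $S$ containing the primes $p\leq d$, the primes at which $a'$ is not a unit, and the exceptional primes outside the sparse set. Theorem \ref{sieve} then provides infinitely many $t$ to which the proposition applies.
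\end{proof}

In contrast with the case of a single fibre (see \cite[\S2]{WX}), the same finite group serves for all models.

\begin{cor}\label{models}
Keep the assumptions of Theorem \ref{main}(1) on $E$ and $P$, and suppose that $s=2$ or that some $E_i$ has a real place. For every separated $\Z$-scheme $\bf X$ of finite type with generic fibre $X$,
$${\bf X}(\Z)\neq\emptyset\quad\text{if and only if}\quad\Big(\prod_{p\leq\infty}{\bf X}(\Z_p)\Big)^{\mathfrak s}\neq\emptyset .$$
\end{cor}

\begin{proof}
Every real point is unbounded. The set $\prod_{p<\infty}{\bf X}(\Z_p)$ is open in the finite adelic points of $X$, and its rational points form ${\bf X}(\Z)$.
\end{proof}

\section{Examples}

We use two known cases of regularity. The torus $T$ is regular over $F$ if $E\otimes F$ is a field of prime degree over $F$ \cite[Proposition 9.1]{CS}. It is also regular if the field factors of $E\otimes F$ can be divided into two non-empty families whose Galois closures are linearly disjoint over $F$ \cite[Theorem 1]{DeW}. Below, $C$ is a sufficiently large absolute constant.

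\begin{exa}\label{many}
Let $E_1,\dots,E_n$ have degrees between $2$ and $r$. Suppose that their Galois closures and the splitting field of $P$ are jointly linearly disjoint, and that $n\geq Cr\log2d$. Suppose that the irreducible factors of $P$ have degree at most $s$, or that they have degree at most $s+1$ and the $E_i$ are abelian. Then the conclusion of Theorem \ref{main}(1) holds. If $P$ has a linear factor, no Brauer-Manin condition is needed.
\end{exa}

\begin{proof}
The torus is regular over every $F_j$. In a transitive group of degree at most $r$, a proportion at least $1/r$ of the elements fix a point. So the exceptional primes have density at most $(1-1/r)^n$. If the $E_i$ are abelian, these primes are defined by congruences.
\end{proof}

The group $\mathfrak s$ cannot be omitted, however many fields are used.

\begin{exa}
Let $a_2=17$, and let $a_3,\dots,a_n$ be distinct primes larger than $17$. The equation
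$$\big(4x_1^2+3(2y_1+1)^2\big)\prod_{i=2}^n(x_i^2-a_iy_i^2)=\prod_{j=1}^k(j^2t^2+1)$$
is solvable over $\R$ and over every $\Z_p$, but not over $\Z$.
\end{exa}

\begin{proof}
Take $t=0$. Over $\R$ and over $\Z_p$ with $p$ odd, every factor on the left represents $1$. Over $\Z_2$ the first factor represents $3$ and the second represents $1/3$. Over $\Z$ the first factor is positive and congruent to $3$ modulo $4$, while every odd prime factor of the right hand side is congruent to $1$ modulo $4$. The responsible class is $(N_{E_1/\Q}(x),-1)\in\mathfrak s$, with $E_1=\Q(\sqrt{-3})$.
\end{proof}

A single field can also be enough, and then there may be no condition at all.

\begin{exa}
Let $P\in\Z[t]$ be a squarefree polynomial in one variable, of degree $d\geq2$ and content one, whose irreducible factors are linear or quadratic. Let $q\geq Cd\log2d$ be a prime. Then $P(t)$ is the norm of an algebraic integer of $E=\Q(2^{1/q})$ for infinitely many $t\in\Z$, and $X(\Q)$ is dense in the finite adelic points of $X$. If all the factors are linear, it suffices that $q\geq2d$.
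\end{exa}

\begin{proof}
In both cases $q\geq5$. Each $E\otimes F_j$ is a field of degree $q$ over $F_j$ which is not Galois over $F_j$. In particular $T$ is regular over $F_j$. The exceptional primes have density $1/q$ and are congruent to $1$ modulo $q$. So Definition \ref{sparse}(a) or (c) applies.

We check that $\mathfrak s=0$, treating the $q$-primary part of $\mathcal K$ and the remaining part separately. Let $(\psi,\phi)$ have $q$-power order. Corestriction from $E\otimes F_1$ to $E$ shows that $\psi$ comes from $\Q$, so modulo diagonal elements we may assume $\psi=0$. Then $\phi_j=0$, because $E\otimes F_j$ contains no non-trivial abelian extension of $F_j$.

Let $(\psi,\phi)$ have order prime to $q$. After subtracting the diagonal element $q^{-1}\Cor_{E/\Q}\psi$, we may assume $\Cor_{E/\Q}\psi=0$. Corestriction from $E\otimes F_j$ to $F_j$ gives $\phi_j=0$. So $\psi$ is the restriction of a character $\chi$ of ${\rm Gal}(F_1/\Q)$. Since $q\chi=\Cor_{E/\Q}\psi=0$, we get $\psi=0$.

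It remains to find local integral points. If $p>d$, some value of $P$ is a $p$-adic unit, and this is an integral norm when $p\neq q$ is odd. It is also one when $p=q$, since $E\otimes\Q_q$ either has a factor $\Q_q$ or is a field containing no non-trivial abelian extension of $\Q_q$. If $2<p\leq d$, then $E\otimes\Q_p$ has a factor $\Q_p$. Finally, $2=N(2^{1/q})$ and every $2$-adic unit is a $q$-th power. Now apply Theorem \ref{main}.
\end{proof}

We end with a consequence for rational points. It allows any number of cubic factors, where \cite{Ir} allows one, but requires a smaller density of exceptional primes.

\begin{cor}
Let $f\in\Q[t]$ be a polynomial in one variable of degree $d\geq1$ whose irreducible factors have degree at most three. Suppose that $T$ is regular over $\Q$, and that almost all exceptional primes lie in residue classes of total density at most $1/(Cd\log2d)$. Then the variety $N(x)=f(t)\neq0$ satisfies the Hasse principle and weak approximation.
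\end{cor}

\begin{proof}
Write $t=t_1/t_2$. Apply Theorem \ref{sieve} with $s=2$ to the product of $t_2$ and the distinct homogenized irreducible factors of $f$, with $S$ large. We obtain $t\in\Q$ close to given local values at $S$ and at infinity, such that $f(t)$ is a unit at each exceptional prime outside $S$. The fibre over $t$ is then everywhere locally solvable. By regularity it has rational points, and they approximate any finitely many of its local points.
\end{proof}

\end{document}
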